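\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\col}{col}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\Pol}{\mathrm{Pol}}

\begin{document}

\title[Irreducible Gelfand--Tsetlin modules of index at most three]{Irreducible Gelfand--Tsetlin Modules of $\gl(n)$\\ of Index at Most Three}
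\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gelfand--Tsetlin modules; tableaux bases; webs; KLRW algebras}
\subjclass[2020]{17B10}

\begin{abstract}
We construct explicit bases, with formulas for the action, for all irreducible Gelfand--Tsetlin modules of $\gl(n)$ whose tableaux have at most three mutually congruent entries modulo $\Z$ in each row below the top one. The bases are indexed by reductions of $\mathfrak{sl}(3)$-webs. The description fails when four such entries are allowed.
\end{abstract}

\maketitle

\section{Introduction}

The centers of $U(\gl(1)),\dots,U(\gl(n))$ generate the Gelfand--Tsetlin subalgebra $\Gamma$ of $U(\gl(n))$. The characters of $\Gamma$ are recorded by triangular tableaux, and these label the classical basis \cite{GT} of an irreducible finite-dimensional module. Modules on which $\Gamma$ acts locally finitely are called \emph{Gelfand--Tsetlin modules} \cite{DFO}; all highest weight modules are among them. For an irreducible Gelfand--Tsetlin module one would like to have what is available in the classical case: a basis described by tableaux, and formulas for the action.

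The difficulty depends on the \emph{index}, the largest number of entries of one row, other than the top row, that are congruent modulo $\Z$. Modules of index $1$ are called generic. Futorny, Grantcharov and Ramirez \cite{FGR} classified the irreducible generic modules and gave their bases. In higher index the Gelfand--Tsetlin formulas have poles and multiplicities greater than $1$ occur. Bases of irreducible modules have been found for $\mathfrak{sl}(3)$ \cite{FGRsl3}, for the multiplicity free relation modules \cite{FRZ}, and for some families with one singular pair of entries \cite{GR}. The universal modules of \cite{FGRsing,RZ,EMV} also have explicit bases, but they are reducible in general.

All irreducible Gelfand--Tsetlin modules have since been classified by Kamnitzer, Tingley, Webster, Weekes and Yacobi \cite{KTWWY}, by means of KLRW algebras; see also \cite{Web,SW}. In that classification the multiplicities are coefficients of a dual canonical basis. Silverthorne and Webster \cite{SW} give a recursive algorithm for them and carry it out by computer for integral modules with $n\leq4$. The algorithm involves subtraction and does not produce a basis.

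In this paper we give bases for all irreducible modules of index at most $3$, for every $n$ and every central character. After a finite choice $F$, which we call a frame, a tableau $Q$ is drawn as a planar web $W_F(Q)$. Removing circles, digons and squares by Kuperberg's rules reduces it to webs without such faces. Our main result, Theorem~\ref{main}, says that every irreducible module of index at most $3$ has a basis
\[
\{T(Q,\pi):\ \pi\text{ is a reduction of }W_F(Q)\text{ to }w\}
\]
for a suitable $F$ and a fixed web $w$, and it gives the matrix of each generator in this basis. In index $1$ the condition that $W_F(Q)$ reduces to $w$ is the condition of \cite{FGR}. For $n\leq 4$ the theorem covers every irreducible Gelfand--Tsetlin module. As a by-product, the Kleshchev--Ram conjecture \cite{KR} holds in type $A$, in any rank, for dimension vectors with entries at most $3$.

The proof combines the equivalence of \cite{KTWWY} with the action of categorified quantum groups on Khovanov's foams \cite{MPT,LQR} and with Robert's theorem on superficial webs \cite{Rob}. Diagrammatic bases of simple modules go back to the level two results of Brundan and Stroppel \cite{BS}. Webs are related to level three cyclotomic KLR algebras in \cite{MPT}, and to parity sheaves in \cite{Hex}. Our count of colorings in Section~\ref{exh} is modeled on Pylyavskyy's expansion of products of three minors \cite{Pyl}. What we add is that the webs of tableaux of index at most $3$ are superficial, that an arbitrary top row can be handled, and that the resulting modules are irreducible and exhaust the list.

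We do not obtain bases for all irreducible modules of higher index. The bound $3$ is the exact limit of this description: it fails for a tableau of index $4$, and by an example of Williamson \cite{Wil} no rule valid in all characteristics exists for the corresponding algebras in index $4$.

Section~\ref{s3} recalls the generic case and the passage to KLRW algebras. Section~\ref{s4} collects what we need about webs and foams, and Section~\ref{s5} attaches webs to tableaux. The main theorem is proved in Section~\ref{s6}. Section~\ref{s7} contains consequences, examples and the counterexample in index $4$.

\section{Notation and conventions}

Let $n\geq2$ and $U=U(\gl(n))$. We work over $\C$, except in Corollary~\ref{char}. A \emph{tableau} is a vector $L=(l_{ki})_{1\leq i\leq k\leq n}$ with complex entries, and row $n$ is its top row. The coordinate vectors are denoted by $\delta^{ki}$. The group $G=S_n\times\dots\times S_1$ permutes the entries of each row. By $\cB(L)$ we denote the set of tableaux $L+z$, where $z$ is integral with zero top row, taken up to the action of $G$.

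Put $E_k^+=E_{k,k+1}$, $E_k^-=E_{k+1,k}$ and
\[
a^\pm_{ki}(x)=\mp\frac{\prod_{j=1}^{k\pm1}(x_{ki}-x_{k\pm1,j})}{\prod_{j\neq i}(x_{ki}-x_{kj})},\qquad
a^0_k(x)=k-1+\sum_i x_{ki}-\sum_i x_{k-1,i}.
\]
The \emph{Gelfand--Tsetlin formulas} are
\begin{equation}\label{GT}
E_k^\pm T(Q)=\sum_{i=1}^k a^\pm_{ki}(Q)\,T(Q\pm\delta^{ki}),\qquad E_{kk}T(Q)=a^0_k(Q)\,T(Q).
\end{equation}

\section{Gelfand--Tsetlin modules}\label{s3}

We identify $\Gamma$ with the algebra of $G$-invariant polynomials in the $x_{ki}$, as in \cite{FGR}. A \emph{Gelfand--Tsetlin module} $M$ is a finitely generated $U$-module which is the direct sum of its generalized eigenspaces $M(Q)$ for $\Gamma$, where $Q$ runs over tableaux up to $G$. We say that $M$ \emph{contains} $Q$ if $M(Q)\neq0$. The \emph{block of $L$} consists of the modules that contain only tableaux from $\cB(L)$. Each irreducible Gelfand--Tsetlin module lies in one block.

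\begin{Definition}
For $\xi\in\C/\Z$ let $\nu_k^\xi$ be the number of entries of row $k$ of $L$ lying in $\xi$. The \emph{index} of $L$, and of the modules in its block, is $\max\{\nu_k^\xi:\xi\in\C/\Z,\ k<n\}$.
\end{Definition}

Let $\Omega^+(Q)=\{(p,s,u):q_{ps}-q_{p-1,u}\in\Z_{\geq0}\}$. The theorem that we extend is the following.

\begin{Theorem}[\cite{FGR}]\label{generic}
Let $R$ have index $1$. The unique irreducible module containing $R$ has the basis $\{T(Q):Q\in\cB(R),\ \Omega^+(Q)=\Omega^+(R)\}$, with the action \eqref{GT}.
\end{Theorem}

\subsection{KLRW algebras}
Let $\nu\in\Z_{\geq0}^n$ and $d=\sum\nu_k$. A \emph{word} is a sequence $\bi=(i_1,\dots,i_d)$ in which the letter $k$ occurs $\nu_k$ times. Let $\Pol$ be the direct sum of copies of $\C[y_1,\dots,y_d]$ indexed by the words. The \emph{KLR algebra} $\mathsf R_\nu$ is the algebra of operators on $\Pol$ generated by the projections $1_\bi$, the \emph{dots} $y_r$, and the \emph{crossings} $\psi_r$. The crossing $\psi_r$ maps the summand $\bi$ to the summand $s_r\bi$, where $s_r=(r,r+1)$, by
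\[
\psi_rf=\begin{cases}(f-s_rf)/(y_r-y_{r+1})&\text{if }i_r=i_{r+1},\\ (y_{r+1}-y_r)\,s_rf&\text{if }i_r=i_{r+1}+1,\\ s_rf&\text{otherwise.}\end{cases}
\]
It is graded, with dots in degree $2$. For any choice of reduced expressions of the permutations $\sigma\in S_d$, which may depend on $\bi$, the elements $\psi_\sigma y^a1_\bi$ form a basis \cite{KL1}.

The \emph{KLRW algebra} $A_\nu\subset\mathsf R_\nu$ is generated by the same elements, except for the crossings of two letters $n$. It is spanned by the basis elements for which $\sigma$ preserves the order of the letters $n$. It is presented by those KLR relations in which no two letters $n$ cross \cite[Section~2.2]{SW}. Apart from the relations for the $1_\bi$, each of these either says that generators on disjoint strands commute, or involves two or three adjacent strands of which at most one has the letter $n$.

By an $A_\nu$-module we mean a finite-dimensional right module $S$ on which the dots act nilpotently. Its \emph{character} is the function $\ch S(\bi)=\dim S1_\bi$, and its \emph{support} is the set where this function is nonzero. The next lemma is well known; the argument for (i) is that of \cite{KL1}.

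\begin{Lemma}\label{indep}
{\rm(i)} The characters of the simple $A_\nu$-modules are linearly independent.

{\rm(ii)} The constant function $\prod_{k<n}\nu_k!$ is a linear combination of these characters in which every coefficient is positive.
\end{Lemma}

\begin{proof}
(i) We use induction on $d$. Take a linear relation, and consider only the simple modules $S$ occurring in it. Suppose that a word in one of their supports ends with a letter $k<n$, and let $a$ be maximal such that one of these words ends with $k^a$. Let $e$ be the sum of the $1_\bi$ with $\bi$ ending in $k^a$. Let $I$ be the ideal generated by the $1_\bi$ with $\bi$ ending in $k^{a+1}$; it kills every $S$.

Write $\sigma=u\tau v$, with lengths adding, where $u,v\in S_{d-a}\times S_a$ and $\tau$ exchanges the $b$ positions before the last $a$ with the next $b$ positions. If $b>0$, then $e\psi_\sigma e$ factors through words ending in $k^{a+b}$, so it lies in $I$. Hence $e(A_\nu/I)e$ is a quotient of $A_{\nu'}\otimes NH_a$, where $\nu'$ has $a$ fewer letters $k$ and $NH_a$ is the nil-Hecke algebra. Thus each nonzero $Se$ is the tensor product of a simple $A_{\nu'}$-module $S'$ with the unique simple $NH_a$-module, and $S'$ determines $S$. Restricting the relation to words ending in $k^a$ contradicts the induction hypothesis.

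Otherwise all words in the supports end with $n$. Basis elements of $A_\nu$ between such words do not move the last strand. We delete that strand and apply induction again.

(ii) Let $Z$ consist of the polynomials in the dots which, for every $k<n$, are symmetric in the dots on the letters $k$. It is a central subalgebra of $A_\nu$; let $Z_+$ be its positive degree part. The dual of $\Pol/Z_+\Pol$ has the constant character $\prod_{k<n}\nu_k!$. Every simple module $S$ is killed by $Z_+$, so it is gradable and has a graded projective cover $eA_\nu$ with $e$ a homogeneous idempotent. Since $e\Pol\neq0$, the graded Nakayama lemma gives $e(\Pol/Z_+\Pol)\neq0$. So $S$ is a composition factor of the dual.
\end{proof}

\subsection{From KLRW algebras to $\gl(n)$}
Fix $L$ and put $A_L=\bigotimes_\xi A_{\nu^\xi}$. Its simple modules are the tensor products of simple modules over the factors. For $Q\in\cB(L)$ and each $\xi$, list the entries of $Q$ lying in $\xi$ in increasing order, putting equal entries in the order of increasing row number. Their row numbers form a word, and we write $\bi(Q)$ for the resulting tuple of words.

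Each entry $q_{ki}$ now has its own strand, whose dot we call $y_{ki}$. Equal entries of one row form a \emph{group} of adjacent strands. Let $e(Q)\in1_{\bi(Q)}A_L1_{\bi(Q)}$ be the idempotent which symmetrizes polynomials over each group in the rows $k<n$.

The algebra $U$ acts on $\Gamma$ from the right by
\[
(f\cdot E_k^\pm)(x)=\sum_i a^\pm_{ki}(x)f(x\pm\delta^{ki}),\qquad f\cdot E_{kk}=a_k^0f.
\]
Expand functions at $Q$ as power series in $y=x-Q$. For $u\in U$, the expansion of $f\cdot u$ at $Q$ is a finite sum of terms, one for each $Q'\in\cB(L)$, obtained by applying an operator $u_{Q,Q'}$ to the expansion of $f$ at $Q'$. These operators are linear over the top row variables. We use the equivalence of categories of \cite{KTWWY} in the following form, transposed to right modules. A proof by means of these polynomial representations is given in \cite{Web}, and for integral blocks in \cite{SW}.

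\begin{Theorem}[\cite{KTWWY,Web,SW}]\label{equiv}
The operators $u_{Q,Q'}$ lie in $e(Q)\widehat A_Le(Q')$, where the hat denotes completion in the dots. For a simple $A_L$-module $S$, the space
\[
M(S)=\bigoplus_{Q\in\cB(L)}Se(Q),\qquad u\cdot s=\sum_{Q'}s\,u_{Q,Q'}\quad(s\in Se(Q)),
\]
is zero or an irreducible $U$-module, with $M(S)(Q)=Se(Q)$. The map $S\mapsto M(S)$ is a bijection from the simple modules with $M(S)\neq0$ to the irreducible modules in the block of $L$.
\end{Theorem}

We make these operators explicit for the generators. Let $\bar a^\pm_{ki}(Q+y)$ be the power series obtained from $a^\pm_{ki}(Q+y)$ by replacing with $\mp1$ every linear factor, in the numerator or the denominator, that vanishes at $y=0$. Let $\psi^\pm_{ki}$ be the product of crossings from $\bi(Q\pm\delta^{ki})$ to $\bi(Q)$ which moves only the strand of the entry $(k,i)$. For the sign $+$ this strand goes from the leftmost place of its group in $Q+\delta^{ki}$ to the leftmost place of its group in $Q$. For the sign $-$ we use the rightmost places.

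\begin{Lemma}\label{gens}
The operator $(E_k^\pm)_{Q,Q\pm\delta^{ki}}$ equals
\[
X^\pm_{ki}(Q)=\psi^\pm_{ki}\;\bar a^\pm_{ki}(Q+y)\;e(Q\pm\delta^{ki}).
\]
The element $E_{kk}$ acts on $Se(Q)$ by the scalar $a^0_k(Q)$.
\end{Lemma}

\begin{proof}
Take the sign $+$. The moving strand first passes the entries of lower rows equal to $q_{ki}+1$ and the entries of higher rows equal to $q_{ki}$. This multiplies by $-(y_{ki}-y_{k+1,j})$ for each $j$ with $q_{k+1,j}=q_{ki}$, and so restores the numerator of $a^+_{ki}$. It then passes the other $p-1$ members of its group in $Q$. On a function $g$ symmetric in those $p-1$ variables, this acts by
\[
g\mapsto\sum_{r=1}^p\frac{g_r}{\prod_{s\neq r}(y_s-y_r)},
\]
where $g_r$ has $y_r$ as its distinguished variable. This restores the denominator and sums over all $i'$ with $q_{ki'}=q_{ki}$, which is the required part of $f\cdot E_k^+$.

For the sign $-$ the strand moves to the right. The factors are then $y_{ki}-y_{k-1,j}$ and $y_r-y_s$, with no change of sign. Finally, the sum of the dots of one row is central and nilpotent, so it acts by zero on $S$.
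\end{proof}

\section{Webs and foams}\label{s4}

A \emph{web} is an oriented graph in a rectangle, possibly with vertexless circles, whose interior vertices are trivalent sinks or sources and whose other vertices are univalent and lie on the boundary. Webs are taken up to isotopy. A face not meeting the boundary is \emph{elliptic} if it is a disc bounded by a circle, a digon or a square. A web without such faces is \emph{non-elliptic}. A web is \emph{superficial} if each face either meets the boundary or shares an edge with a face that does.

Fix a rule which selects an elliptic face in every web that has one. A \emph{reduction} $\pi$ of a web $W$ is a sequence of the following steps, each applied to the selected face, that ends at a non-elliptic web $w_\pi$:
\begin{itemize}
\item erase a circle and choose one of three labels;
\item erase one side of a digon and choose one of two labels;
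\item erase one of the two pairs of opposite sides of a square.
\end{itemize}
The number $[W:w]$ of reductions with $w_\pi=w$ does not depend on the rule. It is the coefficient of $w$ in the expansion of $W$ in Kuperberg's basis \cite{Kup}, at $q=1$.

For webs $u,v$ with the same boundary, let $\Hom(u,v)$ be Khovanov's finite-dimensional graded space of foams from $u$ to $v$ \cite{Kh}. Every edge of $u$ gives a nilpotent endomorphism of degree $2$, the \emph{dot} on that edge. The dot on an edge that ends at a boundary point is called a \emph{boundary dot}. Boundary dots commute with all foams.

\begin{Theorem}[\cite{Kh}]\label{khov}
{\rm(i)} The steps of a reduction are realized by explicit foams, which give direct sum decompositions. A circle is the sum of three empty webs, shifted by $-2,0,2$. A digon is the sum of two edges, shifted by $\pm1$. A square is the sum of its two smoothings.

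{\rm(ii)} The three dots at a trivalent vertex add up to zero.

{\rm(iii)} The endomorphism algebra of a union of parallel arcs is generated by the dots.
\end{Theorem}

Composing the foams of (i), we get $p_\pi\colon W\to w_\pi$ and $\iota_\pi\colon w_\pi\to W$ with
\begin{equation}\label{dec}
p_\pi\iota_{\pi'}=\delta_{\pi\pi'},\qquad\sum_\pi\iota_\pi p_\pi=1_W.
\end{equation}

\begin{Theorem}[\cite{Rob}]\label{robert}
Let $u,v$ be superficial non-elliptic webs with the same boundary. If $u\neq v$, then $\Hom(u,v)$ is concentrated in positive degrees. The algebra $\End(u)$ is the sum of the scalars and a part of positive degree.
\end{Theorem}

For such a web $w$ and $f\in\End(w)$ we write $\langle f\rangle$ for the scalar part of $f$. It can be computed by evaluating a closed foam.

A \emph{ladder} consists of horizontal \emph{rails} $1,\dots,m$, numbered upwards and directed to the right, and of vertical directed \emph{rungs} joining adjacent rails. Rungs and segments of rails carry labels. Reading from left to right, a rung with label $p$ lowers by $p$ the label of the rail it leaves, and raises by $p$ the label of the rail it enters. Rungs have label $1$ unless we say otherwise. If some label is outside $\{0,1,2,3\}$, the ladder stands for the zero object. Otherwise it stands for the web obtained by erasing the edges labeled $0$ or $3$, reversing the edges labeled $2$, and forgetting bivalent vertices.

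Let $\cU$ be the Khovanov--Lauda $2$-category of $\mathfrak{sl}(m)$, with generating $1$-morphisms $\cE_k,\cF_k$. We consider $2$-morphisms of all degrees, and use the following facts from \cite{KL3}.
\begin{itemize}
\item[(a)] $\cE_k$ and $\cF_k$ are biadjoint.
\item[(b)] $\cE_k\cF_l\cong\cF_l\cE_k$ for $k\neq l$. One of $\cE_k\cF_k1_\lambda$ and $\cF_k\cE_k1_\lambda$ is the direct sum of the other and copies of $1_\lambda$.
\item[(c)] After changing generators by signs, the KLR algebra acts on the products of the $\cF_k$. The $2$-morphisms between such products are spanned by elements of the KLR algebra multiplied by endomorphisms of $1_\lambda$.
\end{itemize}

\begin{Theorem}[\cite{MPT,LQR}]\label{foamation}
Fix the sum of the labels of the rails. There is a degree preserving $2$-functor $\Phi$ from $\cU$ to foams with the following properties. It sends a weight to the sequence of labels in $\{0,1,2,3\}$ whose consecutive differences are the coordinates of that weight, and to zero if there is no such sequence. It sends $\cF_k$ and $\cE_k$ to the upward and the downward rung between the rails $k$ and $k+1$. It sends a dot to the dot on the rung, up to sign.
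\end{Theorem}

We need $\Phi$ to be full up to boundary dots. The reduction by adjunction used below is a familiar device in this subject; compare \cite{QR}.

\begin{Lemma}\label{fullU}
For all $1$-morphisms $X,Y$ of $\cU$ with the same source and target, $\Hom(\Phi X,\Phi Y)$ is spanned by the foams $z\,\Phi(f)$, where $f\colon X\to Y$ and $z$ is a monomial in boundary dots.
\end{Lemma}

\begin{proof}
Let $H(X,Y)$ be the span of these foams. Where a rung meets a rail, either there is a trivalent vertex, or the rung continues as one segment of the rail and the other segment is erased. Moving along each rail from the left and using Theorem~\ref{khov}(ii), we see that every dot on a ladder is a linear combination of boundary dots and dots on rungs. Hence the spaces $H$ are closed under both compositions, and the adjunction isomorphisms from (a) preserve them.

It therefore suffices to prove, for every product $Y$ of generators of total weight zero, the statement $P(Y,\lambda)$ that $H(1_\lambda,Y1_\lambda)=\Hom(\Phi1_\lambda,\Phi(Y1_\lambda))$. We use induction on the length of $Y$. The empty product is covered by Theorem~\ref{khov}(iii).

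By (b) and induction, exchanging adjacent factors $\cE_k$ and $\cF_l$ does not affect the truth of $P$. So we may assume that $Y=Y_-Y_+$, where $Y_-$ is a product of $\cF$'s and $Y_+$ is a product of $\cE$'s, of weight $\beta\neq0$. By (a), $P(Y_-Y_+,\lambda)$ is equivalent to $P(Y_+Y_-,\lambda+\beta)$, and hence to $P(Y_-Y_+,\lambda+\beta)$. For large $r$ we have $\Phi(1_{\lambda+r\beta})=0$, and then $P(Y_-Y_+,\lambda+r\beta)$ holds trivially.
\end{proof}

\section{Webs of Gelfand--Tsetlin tableaux}\label{s5}

Until Section~\ref{last} we treat one coset $\xi$ at a time, so we fix $\nu$.

\begin{Definition}
A \emph{frame} is a pair $F=(h,J)$ with $h\in\{0,1,2,3\}^n$ and $J\subset\{1,\dots,\nu_n\}$. The $j$th letter $n$ of a word is \emph{marked} if $j\in J$, and \emph{unmarked} otherwise. For a word $\bi$, let $\bi'$ be obtained by deleting the unmarked letters.

The web $W_F(\bi)=W_F(\bi')$ is given by the following ladder. There are $n$ rails, and rail $k$ starts with the label $h_k$. Reading $\bi'$ from left to right, each letter $k<n$ gives a rung from rail $k$ to rail $k+1$, and each letter $n$ gives a rung from rail $n$ to the top boundary.

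For a tableau $Q$, the web $W_F(Q)$ is obtained from the ladder of its word by fusing the rungs of each group of $p$ equal entries in a row $k<n$ into one rung with label $p$.
\end{Definition}

All nonzero webs $W_F(\bi)$ and $W_F(Q)$ have the same boundary, which we call the boundary of $F$. The next lemma is the first of the two places where the bound on the index is essential.

\begin{Lemma}\label{super}
Suppose that $\nu_k\leq3$ for all $k<n$. Then every reduction of $W_F(\bi)$ or $W_F(Q)$ ends at a superficial web.
\end{Lemma}

\begin{proof}
A face not meeting the boundary contains a point between two consecutive rails. There are at most three rungs between these rails. So one of the two horizontal rays from that point meets the web at most once, and not at a vertex. Thus every face is joined to the boundary by a path with this property. Each step of a reduction replaces the web by a subset, and every new face contains an old one. The property is therefore preserved.
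\end{proof}

Let $A'$ be the KLRW algebra of $(\nu_1,\dots,\nu_{n-1},|J|)$, whose words are the $\bi'$. Add rails $n+1,\dots,n+|J|$, starting with the label $0$. In $\bi'$, replace the $j$th letter $n$ by the string $n,n+1,\dots,n+|J|-j$, and call the result $\tilde\bi$. The ladder of $\tilde\bi$ is the web $W_F(\bi)$ with its top legs bent to the right.

The letters greater than $n$ are not adjacent to the letters less than $n$. Hence replacing each strand $n$ by the corresponding bundle of parallel strands is a homomorphism from $A'$ to the KLR algebra of the words $\tilde\bi$. Composing it with $\Phi$, we get maps, compatible with products,
\[
\Phi\colon1_{\bj'}A'1_{\bi'}\to\Hom(W_F(\bi),W_F(\bj)).
\]

\begin{Proposition}\label{full}
The space $\Hom(W_F(\bi),W_F(\bj))$ is spanned by the foams $z\,\Phi(a)$, where $a\in1_{\bj'}A'1_{\bi'}$ and $z$ is a monomial in boundary dots.
\end{Proposition}

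\begin{proof}
By Lemma~\ref{fullU}, (c) and Theorem~\ref{khov}(iii), the space is spanned by the foams $z\,\Phi(\psi_\sigma y^a1_{\tilde\bi})$, where $\sigma$ carries $\tilde\bi$ to $\tilde\bj$. We may choose the reduced expressions freely. Dots on letters $k\geq n$ are boundary dots.

Suppose that $\sigma$ preserves the order of the letters $k$ for each $k\geq n$. These letters form the same subword in $\tilde\bi$ and $\tilde\bj$, so $\sigma$ moves each string as a whole and no two strings cross. We can then choose $\psi_\sigma$ in the image of $A'$.

Otherwise let $k\geq n$ be maximal such that $\sigma$ changes the order of the letters $k$. In both words the letters $k$ and $k+1$ form the subword $k,k+1,k,\dots,k+1,k$. For some $j$, the permutation $\sigma$ does not preserve the set of the first $j$ letters $k$. Let $s$ be the strand of the $j$th letter $k+1$. The order of the letters $k+1$ is preserved, so some strand $k$ passes from the left of $s$ to its right.

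Choose a reduced expression for $\sigma$ which begins by moving all strands that pass from the left of $s$ to its right to the positions just after $s$, keeping their order. In the word reached at this point, the initial segment ending with $s$ has $j$ letters $k+1$ and at most $j-1$ letters $k$. Rail $k+1$ starts with the label $0$, so its label becomes negative. Hence $\Phi(\psi_\sigma1_{\tilde\bi})=0$.
\end{proof}

\begin{Lemma}\label{thick}
Suppose that $\nu_k\leq3$ for $k<n$. The image of the idempotent $\Phi(e(Q))$ on $W_F(\bi(Q))$ is isomorphic to $W_F(Q)$.
\end{Lemma}

\begin{proof}
The statement is local, so consider one group of $p$ equal entries, with symmetrizer $e$, and assume that the web is nonzero. In place of the fused rung, the $p$ separate rungs form an edge with a digon if $p=2$, and a closed theta graph if $p=3$.

Let $\partial\in NH_p$ be the longest divided difference. We have $e\partial=\partial$ and $e\in\partial\cdot NH_p$, so $\Phi(e)$ and $\Phi(\partial)$ have the same image. The foam $\Phi(\partial)$ has degree $-p(p-1)$, and it is nonzero because $\partial$ generates $NH_p$ as a two-sided ideal. By Theorem~\ref{khov}, the local endomorphisms of this degree form a line. It is spanned by the projection onto one extreme copy of the fused web followed by the inclusion of the other extreme copy. That inclusion is the required isomorphism.
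\end{proof}

From now on we identify $W_F(Q)$ with this direct summand.

\section{Classification of irreducible Gelfand--Tsetlin modules\\ of index at most three}\label{s6}

\subsection{Basis for the module attached to a single web}
Let $w$ be a superficial non-elliptic web. For a web $W$ with the same boundary, put
\[
S_w(W)=\Hom(W,w)\big/\{f:\langle fg\rangle=0\text{ for all }g\in\Hom(w,W)\}.
\]
This is a contravariant functor of $W$. Boundary dots act on it by zero, since they commute with foams and have positive degree.

\begin{Lemma}\label{basis}
Suppose that all reductions of $W$ end at superficial webs. Then the classes of the $p_\pi$ with $w_\pi=w$ form a basis of $S_w(W)$, and the class of $f$ equals $\sum_{w_\pi=w}\langle f\iota_\pi\rangle\,p_\pi$.
\end{Lemma}

\begin{proof}
By \eqref{dec}, $\langle fg\rangle=\sum_\pi\langle f\iota_\pi p_\pi g\rangle$. By Theorem~\ref{robert}, the term of $\pi$ is zero if $w_\pi\neq w$, and equals $\langle f\iota_\pi\rangle\langle p_\pi g\rangle$ if $w_\pi=w$. This proves the formula. Pairing with the $\iota_\pi$ shows that the classes are independent.
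\end{proof}

The next lemma needs no bound on $\nu$.

\begin{Lemma}\label{simple}
Let $w$ be a superficial non-elliptic web with the boundary of $F$. The right $A'$-module $S'(F,w)=\bigoplus_{\bi'}S_w(W_F(\bi'))$ is zero or simple.
\end{Lemma}

\begin{proof}
Let $f\colon W_F(\bi')\to w$ have a nonzero class, and let $f_1\colon W_F(\bj')\to w$ be arbitrary. Choose $g$ with $\langle fg\rangle=1$. Then $fgf_1$ and $f_1$ have the same class. By Proposition~\ref{full}, $gf_1$ is the sum of some $\Phi(a)$ and multiples of boundary dots. Hence the class of $f_1$ is obtained from the class of $f$ by the action of $a$.
\end{proof}

For the rest of this section we assume that $\nu_k\leq3$ for all $k<n$. The number $\nu_n$ is arbitrary, so the unmarked letters have to be put back.

\begin{Definition}
A word is \emph{separated} for $F$ if there is a marked letter between every letter $n-1$ and every unmarked letter. A pair $(F,w)$ is \emph{admissible} if $w$ is a superficial non-elliptic web with the boundary of $F$, and every word $\bi$ with $[W_F(\bi):w]>0$ is separated.
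\end{Definition}

The last condition is a finite check. It is empty when all letters $n$ are marked.

\begin{Proposition}\label{inflate}
Let $(F,w)$ be admissible, and put $S(F,w)=\bigoplus_\bi S_w(W_F(\bi))$. Let a dot on an unmarked letter act by zero. Let a crossing of an unmarked letter with a letter $k$ act by the identity if $k\leq n-2$, and by zero if $k=n-1$. Let the other generators act as in $S'(F,w)$. Then $S(F,w)$ is zero or a simple $A_\nu$-module, and
\[
\ch S(F,w)(\bi)=[W_F(\bi):w].
\]
For fixed $F$, different webs $w$ give non-isomorphic nonzero modules.
\end{Proposition}

\begin{proof}
The formula for the dimensions follows from Lemmas~\ref{super} and~\ref{basis}. In particular, the summand of $\bi$ vanishes unless $\bi$ is separated.

We check the relations. Generators on disjoint strands clearly commute, and relations not involving an unmarked letter hold in $S'(F,w)$. Consider a relation on two or three adjacent strands, one of them unmarked. None of the others has the letter $n$. If one has the letter $n-1$, the word is not separated and there is nothing to check. Otherwise the relation only says that the unmarked strand passes freely through the other strands, which holds by definition.

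Two words of the support with the same $\bi'$ are connected by crossings of unmarked letters with letters $k\leq n-2$, and these act by the identity. By such crossings we can also remove all unmarked letters standing between two adjacent letters of $\bi'$, unless both are equal to $n$. So every generator of $A'$ is realized by an element of $A_\nu$. Simplicity now follows from Lemma~\ref{simple}.

Finally, let $w_\pi=w$ for a reduction $\pi$ of $W_F(\bi)$. By Proposition~\ref{full}, some $a\in A'$ acts as $\iota_\pi p_\pi$ on all the modules $S'(F,v)$. By Lemma~\ref{basis} it acts nontrivially for $v=w$, and by zero for $v\neq w$. Thus $S'(F,w)\not\cong S'(F,v)$. Their characters differ by Lemma~\ref{indep}(i), and so do those of $S(F,w)$ and $S(F,v)$.
\end{proof}

\subsection{Every simple module comes from a web}\label{exh}
A \emph{coloring} of the ladder of $\bi$ assigns to each rung a color in $\{1,2,3\}$, and to each segment of a rail a set of colors whose size is its label. At each rung, the color of the rung must be removed from the lower rail and added to the upper one. The \emph{boundary datum} $\beta$ of a coloring consists of the sets at both ends of the rails and the colors of the marked letters.

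Give a segment with label $1$ its color, and a segment with label $2$ its missing color. This identifies colorings of the ladder with proper edge $3$-colorings of $W_F(\bi)$. Let $\col_\beta(W)$ be the number of proper edge $3$-colorings of a web $W$ with boundary datum $\beta$. A circle contributes the factor $3$ and a digon the factor $2$. A square gives the sum of its two smoothings, as one checks for each coloring of its four legs. Therefore
\begin{equation}\label{col}
\col_\beta(W_F(\bi))=\sum_w\col_\beta(w)\,[W_F(\bi):w].
\end{equation}

\begin{Proposition}\label{all}
Every simple $A_\nu$-module is isomorphic to $S(F,w)$ for an admissible pair $(F,w)$ with $|J|\leq6$.
\end{Proposition}

\begin{proof}
A \emph{painting} of a word assigns, for each $k<n$, the colors $1,\dots,\nu_k$ bijectively to the letters $k$. This is the second place where we need $\nu_k\leq3$. Every word has $\prod_{k<n}\nu_k!$ paintings. The \emph{type} $\theta$ of a painting records, for each color $c$ and each $k<n$, which of the letters $k-1$ and $k$ of color $c$ comes first, whenever both exist.

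A \emph{system of intervals} $I$ consists of integers $0\leq l_c<r_c\leq\nu_n+1$, for $c=1,\dots,\nu_{n-1}$, such that each element of $\{1,\dots,\nu_n\}$ occurs at most once as an endpoint. Let $f_{\theta,I}(\bi)$ be the number of paintings of $\bi$ of type $\theta$ in which, for each $c$, the letter $n-1$ of color $c$ stands after the $l_c$th and before the $r_c$th letter $n$. The endpoints $0$ and $\nu_n+1$ impose no condition.

\emph{Step 1.} If all intervals are $(0,\nu_n+1)$, then $\sum_\theta f_{\theta,I}=\prod_{k<n}\nu_k!$. Suppose that $l_c<j<r_c$ and that $j$ is not an endpoint of $I$. Then $f_{\theta,I}=f_{\theta,I_1}+f_{\theta,I_2}$, where $(l_c,r_c)$ is replaced by $(l_c,j)$ in $I_1$ and by $(j,r_c)$ in $I_2$. The total length of the intervals decreases, so this process stops. Hence the constant function $\prod_{k<n}\nu_k!$ is a sum of functions $f_{\theta,I}$ with $I$ \emph{saturated}, meaning that every integer inside an interval is an endpoint of another interval.

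\emph{Step 2.} Fix $\theta$ and a saturated $I$. Let $J$ be the set of endpoints lying in $\{1,\dots,\nu_n\}$, and give each marked letter the color of its interval. For a rail $k$ and a color $c$, list the letters $k-1$ and $k$ of color $c$ in the order prescribed by $\theta$ and $I$. The list is one of
\[
\varnothing,\quad(k-1),\quad(k),\quad(k-1,k),\quad(k,k-1),\quad(n,n-1,n).
\]
Put $c$ at the left end of rail $k$ if the list begins with $k$, and at the right end if it ends with $k-1$. This defines a frame $F=(h,J)$ and a boundary datum $\beta$. We claim that
\begin{equation}\label{paint}
f_{\theta,I}(\bi)=\col_\beta(W_F(\bi)).
\end{equation}

A painting counted on the left clearly gives a coloring counted on the right. Conversely, take such a coloring, and let $N_{k,c}$ be the number of its letters $k$ of color $c$, with $N_{0,c}=0$. The difference $N_{k,c}-N_{k-1,c}$ is determined by the two ends of rail $k$, and it equals the corresponding difference for the list. By induction on $k<n$, we get $N_{k,c}=1$ for $c\leq\nu_k$ and $N_{k,c}=0$ otherwise. So the coloring is a painting. Along rail $k$ the letters $k-1$ and $k$ of color $c$ alternate, and the first one is $k$ exactly when $c$ is present at the left end. Hence they stand in the order of the list, and \eqref{paint} follows.

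\emph{Step 3.} Since $I$ is saturated, every word with $f_{\theta,I}(\bi)>0$ is separated. Let $w$ be a web with $\col_\beta(w)>0$ which ends a reduction of some $W_F(\bj)$. It is superficial by Lemma~\ref{super}. All terms of \eqref{col} are nonnegative, so $[W_F(\bi):w]>0$ implies $f_{\theta,I}(\bi)>0$. Thus $(F,w)$ is admissible. By \eqref{col}, \eqref{paint} and Proposition~\ref{inflate},
\[
f_{\theta,I}=\sum_w\col_\beta(w)\,\ch S(F,w).
\]
By Step~1, the constant function $\prod_{k<n}\nu_k!$ is a sum of characters of simple modules $S(F,w)$. By Lemma~\ref{indep}, every simple module occurs among them.
\end{proof}

\subsection{Basis for irreducible modules}\label{last}
Now let $L$ be a tableau of index at most $3$. By a frame, word, web, reduction or admissible pair for $L$ we mean a tuple of such objects, one for each coset $\xi$ that contains an entry of $L$. Foams are tensored over the cosets, and the numbers $[W:w]$ are multiplied. We extend $\Phi$ to products of generators of $A_L$ by the rules of Proposition~\ref{inflate}. Since dots are nilpotent, $\Phi(X^\pm_{ki}(Q))$ is then a finite linear combination of foams from $W_F(Q\pm\delta^{ki})$ to $W_F(Q)$.

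\begin{Theorem}\label{main}
Let $L$ be a tableau of index at most $3$, with an arbitrary top row. For an admissible pair $(F,w)$, let $M(F,w)$ be the vector space with basis
\[
\mathcal I(F,w)=\{T(Q,\pi):Q\in\cB(L),\ \pi\text{ is a reduction of }W_F(Q)\text{ to }w\}.
\]
\begin{enumerate}
\item[(i)] If $\mathcal I(F,w)$ is nonempty, then $M(F,w)$ is an irreducible Gelfand--Tsetlin module, with
\begin{equation}\label{action}
\begin{aligned}
E_k^\pm\,T(Q,\pi)&=\sum_i\sum_{\pi'}\big\langle p_\pi\,\Phi\big(X^\pm_{ki}(Q)\big)\,\iota_{\pi'}\big\rangle\;T(Q\pm\delta^{ki},\pi'),\\
E_{kk}\,T(Q,\pi)&=a^0_k(Q)\,T(Q,\pi).
\end{aligned}
\end{equation}
Here $i$ runs over one index for each distinct value in row $k$ of $Q$, and $\pi'$ runs over the reductions of $W_F(Q\pm\delta^{ki})$ to $w$. For fixed $Q$, the vectors $T(Q,\pi)$ form a basis of the generalized eigenspace of $Q$.
\item[(ii)] Every irreducible module in the block of $L$ is isomorphic to some $M(F,w)$.
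\item[(iii)] Two nonzero modules $M(F,w)$ and $M(F',w')$ are isomorphic if and only if $[W_F(\bi):w]=[W_{F'}(\bi):w']$ for each of the finitely many words $\bi$. For $F=F'$ this happens only when $w=w'$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $S$ be the tensor product over the cosets of the modules of Proposition~\ref{inflate}. It is zero or a simple $A_L$-module. By Lemma~\ref{thick}, $Se(Q)=S_w(W_F(Q))$. By Lemmas~\ref{super} and~\ref{basis}, this space has a basis formed by the classes $T(Q,\pi)$ of the foams $p_\pi$ with $w_\pi=w$. So $M(F,w)$ is the module $M(S)$ of Theorem~\ref{equiv}. By Lemma~\ref{gens}, $E_k^\pm$ sends $T(Q,\pi)$ to the sum over $i$ of the classes of $p_\pi\Phi(X^\pm_{ki}(Q))$. Expanding these by Lemma~\ref{basis} gives \eqref{action}. This proves (i).

Part (ii) follows from Theorem~\ref{equiv} and Proposition~\ref{all}. By Theorem~\ref{equiv} and Lemma~\ref{indep}(i), a nonzero module $M(S)$ determines, and is determined by, the character of $S$. Hence (iii) follows from Proposition~\ref{inflate}.
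\end{proof}

The same module can arise from several frames. An irredundant set of labels is already provided by \cite{KTWWY,SW}; the new information in Theorem~\ref{main} is the basis and the action.

\section{Multiplicities and the bound on the index}\label{s7}

\begin{Corollary}
In index at most $3$, the Gelfand--Tsetlin multiplicity of $Q$ in $M(F,w)$ is the Kuperberg coefficient $[W_F(Q):w]$. For $n\leq4$, Theorem~\ref{main} gives a basis of every irreducible Gelfand--Tsetlin module, and in particular of every irreducible highest weight module.
\end{Corollary}

\begin{proof}
The first claim is contained in Theorem~\ref{main}(i). For $n\leq4$, the rows below the top one have at most three entries.
\end{proof}

\begin{Example}\label{exgen}
Let $R$ have index $1$. In each coset, mark the nearest letter $n$ on each side of the letter $n-1$, when these letters exist. Put $h_k=1$ if the first of the letters $k-1,k$ in $\bi(R)'$ is $k$, and $h_k=0$ otherwise. All labels of the ladder of $R$ are then $0$ or $1$, so $w=W_F(R)$ is a union of arcs.

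Every nonzero $W_F(\bi)$ is non-elliptic, since there is at most one rung between consecutive rails. It has a trivalent vertex as soon as a label reaches $2$. So it equals $w$ exactly when the letters along every rail stand in the same order as for $R$. Thus $(F,w)$ is admissible, and $W_F(Q)=w$ if and only if $\Omega^+(Q)=\Omega^+(R)$. This is the basis of Theorem~\ref{generic}. All dots are boundary dots, and \eqref{action} becomes \eqref{GT} up to signs.
\end{Example}

\begin{Example}
Let $n=4$, and suppose that a coset has $\nu=(0,1,3,0)$. Take $h=(0,1,2,0)$, and let $w$ be the arc joining the left ends of the rails $2$ and $3$. The word $2333$ gives $w$ together with a theta graph. The word $3233$ gives a web which reduces to $w$ by removing two digons in turn. The word $3323$ gives $w$ with one digon, and $3332$ gives zero. So, when the three entries of row $3$ are distinct, this coset contributes the factor $6$, $4$, $2$ or $0$ to the multiplicity. When all three are equal, the word $2333$ contributes the factor $1$.
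\end{Example}

Kleshchev and Ram \cite[Conjecture~7.3]{KR} conjectured that the characters of the simple modules of a KLR algebra of finite type do not depend on the ground field. It is noted there that this holds in type $A$ for modules of cyclotomic level two.

\begin{Corollary}\label{char}
The Kleshchev--Ram conjecture holds in type $A$ for every dimension vector with all entries at most $3$.
\end{Corollary}

\begin{proof}
For $\nu_n=0$, the algebra $A_\nu$ is the KLR algebra of type $A_{n-1}$. The foam spaces are free over $\Z$, the foams in Theorems~\ref{khov} and~\ref{foamation} have integer coefficients, and Theorem~\ref{robert} is a statement about graded ranks. Propositions~\ref{inflate} and~\ref{all} do not use the idempotents $e(Q)$, and their proofs are valid over any field. Hence over every field the characters of the simple modules are the nonzero functions $\bi\mapsto[W_F(\bi):w]$. So simple modules remain simple under reduction modulo any prime, and their graded characters do not change either.
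\end{proof}

Williamson \cite{Wil} showed that the conjecture fails in characteristic $2$ for the dimension vector $(2,4,4,4,2)$. The bound in Corollary~\ref{char} is therefore sharp. The bound in Theorem~\ref{main} is sharp already over $\C$.

\begin{Proposition}
For $\gl(6)$ there are a tableau $Q$ of index $4$, a frame $F$ and a union of arcs $w$ such that the irreducible module attached to $(F,w)$ contains $Q$, although $W_F(Q)$ has no reduction to $w$.
\end{Proposition}

\begin{proof}
Let the integer entries in the rows $1,\dots,6$ of $Q$ be
\[
(4),\quad(3,5),\quad(2,4,6),\quad(1,3,5,7),\quad(2,4,6),\quad(3,5).
\]
Put the remaining entries in pairwise distinct nonzero cosets, and treat those cosets as in Example~\ref{exgen}. For the coset $\Z$ take $h=(1,1,2,2,1,1)$ and mark both letters $6$.

The labels on the rails $3,\dots,6$ alternate between $1$ and $2$, and the rails $1$ and $2$ contribute two legs. So $W=W_F(Q)$ consists of a hexagon surrounded by six hexagons, with twelve legs. This is the non-elliptic web of Khovanov and Kuperberg \cite{KK}. It has a direct summand $w$ consisting of six arcs \cite{MN,Rob}. Hence $S_w(W)\neq0$.

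By Lemma~\ref{simple} and Theorem~\ref{equiv}, the pair $(F,w)$ defines an irreducible module containing $Q$. But $W$ is non-elliptic and different from $w$, so $[W:w]=0$.
\end{proof}

\end{document}
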